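# Uniform Iwasawa and dfg–fsg decompositions over complete non-archimedean fields of characteristic zero

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

"Definable" means definable with parameters, as a subset of a power of the field. A group has *dfg* (resp. *fsg*) if all left translates of some global type on it are definable over (resp. finitely satisfiable in) one small model. It is *definably amenable* if its definable subsets carry a left-invariant finitely additive probability measure.

### Known results

Let $G$ be definable in a field elementarily equivalent to $\mathbb Q_p$.

- Pillay, Yao and Zhang [PYZ] proved that $G$ has a dfg subgroup $H$ with $G/H$ definable and definably compact. If $G$ is definably amenable, $H$ can be taken normal, and $G/H$ then has fsg. The commutative case is due to Johnson and Yao [JY].
- Yao and Zhang [YZ] proved that $G$ has a greatest definable normal definably amenable subgroup, with semisimple quotient.
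- Zhang [Z] proved that, in a fixed family, this radical and (for definably amenable $G$) a normal $H$ are defined by formulas independent of $p$. So are the two quotient maps, if an extra parameter is allowed. He removed that parameter for linear families.

For more general henselian fields, the results I know concern Lie structures [AHa], one-dimensional groups [AHi], definably simple groups [GHM] and $\mu$-stabilizers [Ye].

### New results

We obtain one set of formulas for **all finite extensions of all $\mathbb Q_p$**, with no bound on ramification or residue degree. We also obtain $H$ and $G/H$ uniformly for groups that are **not amenable**. Both results follow from a structure theorem that does not need local compactness.

Let $\mathcal C$ be the class of fields of characteristic zero that are complete for a nontrivial non-archimedean absolute value, in the language of valued fields. It contains the $p$-adic fields, $\mathbb C_p$, and $k((t))$ for every $k$ of characteristic zero. A group $G$ definable in $K\in\mathcal C$ is naturally a $K$-analytic group (§3). We use the following terms.

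- A definable $E\subseteq G$ is *bounded* if, for every definable $\gamma:K^\times\to E$, some $\gamma(t^n)$ with $n\ge1$ has a limit in $G$ as $t\to0$. Over a local field this means relatively compact.
- A definable subgroup $H$ is *cobounded* if $G=EH$ with $E$ bounded.
- A *parametrization* is a definable homomorphism $\beta:\mathbf B(K)\to G$ with finite kernel, where $\mathbf B=\mathbf U\rtimes\mathbb G_m^r$ and $\mathbf U$ is unipotent. Its dimension is $\dim\mathbf B$. Let $r(G)$ be the largest such dimension.
- $H$ is *split* if $r(H)=\dim H$. A *split component* of $G$ is a split subgroup of dimension $r(G)$.
- $G$ is *split-by-bounded* if it has a normal cobounded split subgroup.

**Theorem 1.** Fix formulas defining a family $(G_a)$. There are formulas, depending only on these, with the following property. For every $K\in\mathcal C$ and every $a$ such that $G=G_a$ is a group, there is a tuple $b$ such that with parameters $(a,b)$ they define:

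1. a split component $H$, a parametrization $\beta:\mathbf B(K)\to H$ of dimension $r(G)$ whose image is cobounded in $G$, and a map $\rho:G\to K^m$ whose fibres are the left cosets of $H$;
2. the greatest definable normal split-by-bounded subgroup $D(G)$, a semisimple Lie algebra $\mathfrak q$, and a homomorphism $\pi:G\to\operatorname{Aut}(\mathfrak q)(K)$ with kernel $D(G)$, whose image is open and contains all unipotent elements.

The formula for $D(G)$ does not involve $b$. If $G=D(G)$, then $H$ is normal and is also defined by a formula not involving $b$.

To my knowledge, even the existence of $\beta$ is new for a single field such as $\mathbb C((t))$ or $\mathbb C_p$.

Let $\mathcal P$ be the class of finite extensions of the fields $\mathbb Q_p$. One ring formula defines the valuation ring throughout $\mathcal P$ [CDLM], so here our formulas become ring formulas.

**Theorem 2.** Let $M$ be a model of the common theory of $\mathcal P$, and let $G=G_a$ be a group of the family in $M$.

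1. The formula for $D(G)$ defines the greatest definable normal definably amenable subgroup. In particular, one formula in $a$ expresses definable amenability in all such $M$, including pseudo-local and infinitely ramified ones.
2. Suppose $M\equiv K$ for some $K\in\mathcal P$. For suitable $b$, the image of $\pi$ has finite index in $\operatorname{Aut}(\mathfrak q)(M)$, $H$ has dfg, and $\rho(G)=G/H$ is definably compact. If $G$ is definably amenable, then $1\to H\to G\to\rho(G)\to1$ is a dfg–fsg decomposition whose kernel does not depend on $b$.

The case $K=\mathbb Q_p$ gives the uniformity statements for general families in [Z, Theorems 1–4]. Two further strengthenings are false.

**Theorem 3.**

1. The parameter $b$ cannot be removed from the dfg–fsg quotient map, even for the fields $\mathbb Q_p$. So the extra parameter in [Z, Theorem 4] is necessary.
2. The quotient by a prescribed uniformly definable normal dfg component need not be uniformly definable over $\mathcal P$, even with parameters.

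The method of [Z] starts from the known theorems for $\mathbb Q_p$ and uses finiteness of $M^\times/M^{\times n}$ in ultraproducts. That finiteness fails over $\mathcal P$. We instead construct one-parameter subgroups from the poles of logarithmic derivatives of curves, and construct quotients from the coefficients of minimal polynomials.

The limits in §4 are versions of the Peterzil–Steinhorn construction [PS]. The use of a Puiseux extension in §2 and of the semisimple quotient in §5 follows [Z]. The trace and contraction arguments in Lemma 5.3 are as in [Pr]. Placing a one-parameter subgroup inside a definable commutative group is also used in [Z2].

## 2. Definable sets

In §§2–6, $K\in\mathcal C$. An object built from definable data is *controlled* if it is defined, with some parameters, by a formula from a finite list depending only on the formulas defining the data. An integer is controlled if it is bounded in terms of those formulas. A finite list can be merged into one formula using extra parameters.

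"For small $t$" means for all nonzero $t$ sufficiently close to $0$. To *ramify* is to substitute $t^n$ for $t$, with $n\geq1$.

Henselian valued fields of characteristic zero are algebraically bounded [vdD]. With the compactness theorem and the implicit function theorem, this gives the following standard facts.

- **(D1)** The dimension of a definable set, defined as that of its Zariski closure, is additive along definable maps. It is at least $d$ exactly when some coordinate projection to $K^d$ has interior. Finite definable sets have controlled size.
- **(D2)** A definable function $f$ satisfies $P(x,f(x))=0$ for some nonzero polynomial $P$ of controlled degree.
- **(D3)** A nonempty definable set has a relatively open definable subset that is a locally closed analytic submanifold and is *large*, meaning that its complement has smaller dimension. A given definable map may be assumed analytic on it.

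Thus a definable map whose nonempty fibres have full dimension has finite image, of controlled size. This applies to definable analytic maps with zero differential. By Baire's theorem, if a nonempty open subset of $K^d$ is a countable union of definable sets, one of them has interior. Finally, finite sets of controlled size are coded by tuples, using symmetric functions.

**Lemma 2.1.**

(a) For definable $X\subseteq K$ there is a controlled $n$ such that $t^n\in X$ for all small $t$, or $t^n\notin X$ for all small $t$.

(b) If $(X_t)$ is a definable family, nonempty for small $t$, there are a controlled $n$ and a controlled function $x$ with $x(t)\in X_{t^n}$ for small $t$.

(c) For definable $f:K^\times\to K$ there is a controlled $n$ such that $f(t^n)$ is, for small $t$, a convergent Laurent series with controlled pole order.

(d) Let $f:W\times K^\times\to K^N$ be definable, with $W\subseteq K^d$ nonempty and open. For a controlled $n$, some $m$ and some $x_0\in W$, the map $t^mf(x,t^n)$ extends analytically to a neighbourhood of $(x_0,0)$.

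*Proof.* (a), (b). Let $(k,v)$ be an $\aleph_1$-saturated model of the common theory of $\mathcal C$, with value group $\Gamma$. By compactness it suffices to prove both statements in $k$ without the word "controlled".

Let $\Delta$ be the convex subgroup generated by $v(p)$ if the residue characteristic is $p>0$, and by any positive element otherwise. By saturation, $\Delta\ne\Gamma$. The group $\Gamma/\Delta$ is divisible, because archimedean groups satisfy
$$\forall\delta>0\ \forall\gamma\ \exists\gamma'\quad|\gamma-n\gamma'|\le n\delta.$$
The corresponding coarsening $w$ is henselian of residue characteristic zero. The valuation $v$ is determined by $w$ and a valuation on its residue field.

Let $q(t)$ say that $t\neq0$, $v(t)>\Gamma$, and $t$ is an $n$-th power for every $n$. Realize any completion of $q$ in some $k'\succ(k,v,w)$. Choose compatible roots of $t$, and let $F\subseteq k'$ be the $w$-henselization of $k(t^{1/n}:n\ge1)$. Its isomorphism type over $k$, with $t$ named, is independent of all choices. It has the same $w$-residue field as $k$, and a nontrivial divisible value group. The Ax–Kochen–Ershov principle, which allows extra structure on the residue field (see [Pas]), gives $F\preceq k'$. Hence $q$ is complete, which proves (a).

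Moreover $X_t$ has a point in $F$. Henselizations lie in the definable closure, so this point is $x(s)$, with $x$ definable over $k$ and $s=t^{1/m}$. Since $s$ realizes $q$, there is $j$ such that $x(u^j)\in X_{u^{jm}}$ for all small $u\in k$. This proves (b).

(c) Take a squarefree $P$ as in (D2), and put $n=(\deg P)!$. By the Newton–Puiseux theorem, the roots of $P(t^n,y)$ are convergent Laurent series over a finite extension of $K$. Their pole orders and the orders of their differences are controlled. A root with a coefficient outside $K$ takes no value in $K$ for small $t$. The other roots are distinguished by truncations of controlled length. Apply (a) to the sets on which $f(t^n)$ equals a given root.

(d) Treating coordinates successively, assume $N=1$. By (c), after a controlled ramification and multiplication by a power of $t$, each $f(x,\cdot)$ is a power series for small $t$. Its coefficients are definable functions of $x$.

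Take a squarefree $P(x,t,y)$ vanishing on the graph. Shrinking $W$, assume that $P_y(x,t,f(x,t))$ has constant finite order $e$ in $t$. Assume also that the truncation $f_e$ of $f$ at degree $e$ has analytic coefficients. Write $f=f_e+t^{e+1}h$. Taylor expansion of $P$ at $f_e$, followed by division by $t^{2e+1}$, gives an analytic equation
$$A(x,t)+B(x,t)h+tR(x,t,h)=0,\qquad B(x,0)\ne0.$$
In particular $h(x,0)$ is analytic. Near a point $(x_1,0)$, the equation has a unique solution in a small ball around $h(x_1,0)$, and this solution is analytic. For each $x$ near $x_1$, $h(x,t)$ lies in that ball for small $t$. By Baire's theorem this holds uniformly on a smaller open set of $x$. ∎

## 3. Lie structure and boundedness

Let $G\subseteq K^N$ be a definable group. The following construction is Pillay's [Pi].

**Lemma 3.1.** $G$ has an analytic group structure for which some large, relatively open definable $V\subseteq G$, a locally closed submanifold of $K^N$, is an open submanifold.

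*Proof.* Take $V_0\subseteq G$ as in (D3). The map $(g,x)\mapsto(g,gx)$ is a local analytic isomorphism of $V_0^2$ on a large definable open set $\Omega$. Let $V$ be the interior in $V_0$ of the set of $x$ for which $\{g:(g,x)\in\Omega\}$ is large.

For $x,y\in V$ there are $(g,x),(g',y)\in\Omega$ with $gx=g'y$. So left translation by $yx^{-1}$ is a local isomorphism $(V,x)\to(V,y)$, and the left translates of $V$ form an atlas. Each right translation, multiplication and inversion is analytic somewhere by (D3), hence everywhere by translation. ∎

Given a definable map $f:X\to G$, counting dimensions gives $g$ such that $gf(x)\in V$ on a large subset of $X$. So $f$ is generically analytic. By homogeneity, definable homomorphisms are analytic and definable subgroups are closed Lie subgroups. Comparing dimensions, surjective definable homomorphisms are submersions, and a definable linear group is open in the $K$-points of its Zariski closure.

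For $x_0\in V$, some coordinate projection of $g\mapsto x_0g$, restricted to the preimage of a small ball, is a controlled chart at $1$. Hence the topology and the action $\operatorname{Ad}$ on $\mathfrak g=\operatorname{Lie}G$ are controlled.

A *curve* is a definable map $\gamma$ into $G$, considered for small $t$. It *converges* if it has a limit after ramification. It is then analytic at $0$ after further ramification. Curves lift along definable surjections after ramification, by Lemma 2.1(b). Convergent curves lift to convergent curves along definable surjective submersions, using a definable local section at the limit. We write
$$\omega_\gamma=\gamma'(t)\gamma(t)^{-1}\,dt$$
for the $\mathfrak g$-valued logarithmic derivative.

**Lemma 3.2.** A definable subgroup $H$ is cobounded if and only if every curve is, after ramification, a product $eh$ of a convergent curve $e$ and a curve $h$ in $H$. If $H$ is not cobounded, some controlled curve is not of this form.

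*Proof.* The forward implication is Lemma 2.1(b).

For $R\ge1$ in $|K^\times|$, let $V_R$ consist of the $x\in G$ with $\|x\|\le R$ for which $G\cap B(x,1/R)$ is closed in $K^N$, is open in the group $G$, and inherits the same topology from both. By the ultrametric inequality, $V_R$ is open in $G$ and closed in $K^N$. These sets increase, and their union contains $V$.

Since $VV=G$, the sets $E_R=V_RV_R$ form a controlled increasing open cover of $G$. Each is bounded, by Lemma 2.1(b),(c). If $H$ is not cobounded, choose a controlled curve with $\gamma(t)\notin E_{|t|^{-n}}H$. A curve with a limit eventually lies in one $E_R$, so no ramification of $\gamma$ has the form $eh$. ∎

Lemma 2.1 also shows that a definable linear group is bounded exactly when its entries are bounded. Likewise, definable representations send bounded sets to sets with bounded entries.

**Lemma 3.3.** Let $Z=\ker\operatorname{Ad}$, and let $G_0$ be the kernel of the action of $G$ on the centre $\mathfrak z=\operatorname{Lie}Z$ of $\mathfrak g$.

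(a) $G/G_0$ and $W=[G_0,Z]$ are finite of controlled order.

(b) Let $\tau:(K^\times)^r\to G$ be a definable homomorphism. For a controlled $k$, each $\tau(t^k)$ commutes with every $g$ such that $\operatorname{Ad}g$ fixes $\operatorname{im}d\tau$ pointwise.

*Proof.* (a) The action on $\mathfrak z$ has zero differential. So does the commutator map on $G_0\times Z$, since it is locally constant in each variable. Both images are therefore finite of controlled size. By Baer's theorem [Hu, §17.1], two normal subgroups with finitely many mutual commutators have finite commutator subgroup. By compactness, its order is bounded in terms of the number of commutators.

(b) The stabilizer of $g$ under conjugation through $\tau$ is open. So the orbit is finite, of size at most a controlled $l$. Take $k=l!$. ∎

## 4. One-parameter subgroups

A *one-parameter subgroup* is a definable homomorphism $\mu$ into $G$ from $K$ (*additive*) or from $K^\times$ (*multiplicative*). Its derivative at the identity, $\dot\mu\in\mathfrak g$, is called an additive or multiplicative *vector*. Only multiplicative one-parameter subgroups are ever ramified.

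**Lemma 4.1.** Let $\mathbf B$ be a linear algebraic group and $\beta:\mathbf B(K)\to G$ a definable homomorphism with injective differential. If $\dot\mu\in\operatorname{im}d\beta$, then after ramification $\mu$ is the composite of an algebraic homomorphism into $\mathbf B$ with $\beta$.

*Proof.* Let $\mathbf A(K)$ be the domain of $\mu$. The definable group $N=\{(s,x):\mu(s)=\beta(x)\}$ has Lie algebra projecting isomorphically to $\operatorname{Lie}\mathbf A$. So the identity component $\mathbf N$ of its Zariski closure maps to $\mathbf A$ by an isogeny. The fibres of $(s,x)\mapsto\mu(s)\beta(x)^{-1}$ are the left cosets of $N$. Hence $N\cap\mathbf N(K)$ has finite index in $\mathbf N(K)$.

If $\mathbf A=\mathbb G_a$, the isogeny is an isomorphism, and the divisible group $\mathbf N(K)$ lies in $N$. If $\mathbf A=\mathbb G_m$, then $\mathbf N\cong\mathbb G_m$, and $N$ contains all $k$-th powers in $\mathbf N(K)$ for some $k$. ∎

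In particular, one-parameter subgroups of $\mathrm{GL}_m(K)$ are algebraic after ramification. Two one-parameter subgroups of the same type with the same derivative agree after ramification. We write $u_\xi$ for the unique additive one with derivative $\xi$.

**Lemma 4.2.** Let $H\le G$ be cobounded, with $\operatorname{Ad}(G)$-stable Lie algebra $\mathfrak h$. Let $\phi$ be a definable homomorphism on $G$, and $\mu$ a one-parameter subgroup of $\phi(G)$. Then $\dot\mu\in d\phi(\mathfrak h)$.

*Proof.* Write $\mu(t^{-n})=\phi(e(t)h(t))$, with $e$ analytic at $0$ and $h$ in $H$. The logarithmic derivative of the left side is $\dot\mu$ times a form with a pole. That of the right side has no pole modulo $d\phi(\mathfrak h)$. ∎

The next lemma replaces the mean value theorem.

**Lemma 4.3.** Let $\gamma$ be a curve in a commutative definable group $C$. After a controlled ramification, $\omega_\gamma=w(t)\,dt$ for a Laurent series $w$, and the following holds. Let $\sigma(s,t)$ be a convergent power series with $\sigma(0,t)=t$, such that $w(\sigma)\partial_s\sigma$ is also a convergent power series. Put $I(s,t)=\int_0^s w(\sigma)\partial_s\sigma\,ds$. Then
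$$\gamma(\sigma(s,t))=\gamma(t)\exp I(s,t)\tag{1}$$
for $(s,t)$ near $(0,0)$ with $t\sigma(s,t)\ne0$.

In particular, if $w$ has no pole, then $\gamma$ has a limit after a controlled ramification.

*Proof.* Apply Lemma 2.1(c) to $w$. Apply Lemma 2.1(d) to $(g,t)\mapsto g\gamma(t)\in K^N$, with $g$ in a definable chart. We obtain $g_0$ such that
$$\Phi(x,t)=g_0\exp(x)\gamma(t)\in K^N$$
is, near $(0,0)$, a convergent power series divided by a power of $t$.

Near a small $t_0$, write $\gamma(t)=\gamma(t_0)\exp\ell(t)$. Then $\Phi(x,t)=\Phi(x+\ell(t),t_0)$. Differentiating gives $\partial_t\Phi=D_x\Phi\cdot w(t)$.

So the meromorphic germ $\Phi(-I(s,t),\sigma(s,t))$ has zero $s$-derivative. Its coordinates lie in $K((t))[[s]]$, so it equals its value $\Phi(0,t)$ at $s=0$. Clearing denominators gives an identity of convergent series, and (1) follows.

For the last assertion take $\sigma=t+s$, fix $t$, and let $s\to-t$. ∎

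**Proposition 4.4.** After a controlled ramification, every curve in a commutative definable group has the form
$$\gamma(t)=e(t)\,\lambda(t)\prod_{j=1}^{m}u_j(t^{-j}).$$
Here $e$ is analytic at $0$, $\lambda$ is multiplicative, the $u_j$ are additive, and all of these and $m$ are controlled. The polar part of $\omega_\gamma$ is $\dot\lambda\,dt/t+\sum_j\dot u_j\,d(t^{-j})$.

*Proof.* By Lemma 2.1(c), the number of nonzero polar terms of $\omega_\gamma$ is controlled. Further ramification does not change it. We induct on this number, first ramifying as in Lemma 4.3. That lemma settles the case of no pole.

Suppose the leading term is $\xi\,d(t^{-m})$, with $m\ge1$. For $s\in K$ put
$$\sigma_s(t)=t(1+st^m)^{-1/m},\qquad\delta_s(t)=\gamma(\sigma_s(t))\gamma(t)^{-1},$$
using the root close to $1$. We have $\sigma_s(t)^{-m}=t^{-m}+s$. Also $\sigma_s(t)^{-j}-t^{-j}$ for $j<m$, and $d\log(\sigma_s(t)/t)$, have no pole. Hence $\omega_{\delta_s}=\sigma_s^*\omega_\gamma-\omega_\gamma$ has no pole.

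By Lemma 4.3 there is a controlled $n$, independent of $s$, such that
$$u(s)=\lim_{t\to0}\delta_s(t^n)$$
exists for every $s\in K$. The function $u$ is controlled. It is a homomorphism, because $\delta_{s+s'}(t)=\delta_{s'}(\sigma_s(t))\delta_s(t)$ and $\sigma_s(t^n)$ is an $n$-th power for small $t$. Since $\partial_s\sigma_s=-\sigma_s^{m+1}/m$, formula (1) gives $u(s)=\exp(s\xi)$ near $s=0$. So $\gamma(t)u(t^{-m})^{-1}$ has one polar term fewer.

Suppose instead that the leading term is $\xi\,dt/t$. For $s\in K^\times$, the logarithmic derivative of $\gamma(st)\gamma(t)^{-1}$ has no pole. So, for a controlled $n$,
$$\lambda(s)=\lim_{t\to0}\gamma((st)^n)\gamma(t^n)^{-1}$$
exists and is a controlled homomorphism. Formula (1) with $\sigma=(1+s)t$ gives $\dot\lambda=n\xi$. The logarithmic derivative of $\gamma(t^n)\lambda(t)^{-1}$ then has no pole. ∎

**Corollary 4.5.** A commutative definable group $C$ has a controlled parametrization $\beta:K^l\times(K^\times)^r\to C$ with cobounded image. After ramification, every one-parameter subgroup of $C$ factors algebraically through $\beta$.

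*Proof.* Start with the trivial parametrization. If the image of $\beta$ is not cobounded, apply Proposition 4.4 to the controlled curve from Lemma 3.2. By Lemma 4.1, one of the resulting one-parameter subgroups has derivative outside $\operatorname{im}d\beta$. Adjoin it to $\beta$. This stops after at most $\dim C$ steps. The last assertion follows from Lemmas 4.2 and 4.1. ∎

**Lemma 4.6.** Let $\phi:G\to G'$ be a surjective definable homomorphism. Multiplicative one-parameter subgroups of $G'$ lift to $G$ after ramification. If $\ker\phi\subseteq\ker\operatorname{Ad}$, additive ones lift too.

*Proof.* Assume $\dot\mu\ne0$. It suffices to find a commutative definable $C\le G$ whose image contains $\mu(t^{-n})$ for small $t$. Indeed, lift this curve to $C$ and apply Proposition 4.4. Comparing polar parts gives a one-parameter subgroup of the same type whose derivative maps to a nonzero integer multiple of $\dot\mu$. Then apply Lemma 4.1.

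In the multiplicative case, let $g$ lift $\mu(c)$, where $0<|c|<1$, and let $C$ be the centre of the centralizer of $g$. The definable group $\mu^{-1}(\phi(C))$ contains all powers of $c$. By Lemma 2.1(a), it contains all small $n$-th powers for some $n$.

In the additive case, replace $G$ by $\phi^{-1}(\mu(K))$. Then $\mathfrak g$ has a central subspace of codimension one, so it is abelian. Thus $\operatorname{Ad}(G)$ is a finite quotient of $K$, hence trivial. All conjugacy classes are therefore finite, of size at most some $k$. So all $k!$-th powers are central, and the centre of $G$ maps onto $\mu(K)$. ∎

## 5. The structure theorem

The Lie algebra of a parametrization $\beta$ is $\operatorname{im}d\beta$. To ramify $\beta$ is to replace $\beta(x,t)$ by $\beta(x,t^n)$, changing the semidirect product accordingly. Let $\mathfrak g^+$ be the span of all additive and multiplicative vectors. It is stable under $\operatorname{Ad}(G)$, hence is an ideal.

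**Proposition 5.1.** Every solvable subalgebra $\mathfrak h$ spanned by additive and multiplicative vectors is the Lie algebra of a parametrization. Moreover, if $\lambda$ is multiplicative, every eigenvector of $\operatorname{ad}\dot\lambda$ with nonzero eigenvalue is additive.

*Proof.* *Step 1: $\mathfrak h$ is spanned by additive vectors.* For additive $\eta$, Lemma 4.1 gives $\operatorname{Ad}u_\eta(s)=\exp(s\operatorname{ad}\eta)$ with $\operatorname{ad}\eta$ nilpotent. By Lie's theorem, $\mathfrak h$ is nilpotent. The ideal of $\mathfrak h$ generated by an additive vector is the span of its conjugates under the group generated by the $u_\eta(K)$, for additive $\eta\in\mathfrak h$. So this ideal is spanned by additive vectors.

We construct a parametrization with unipotent domain by induction on $\dim\mathfrak h$. Let $\mathfrak n$ be maximal among proper ideals spanned by additive vectors. Take an additive $\xi\in\mathfrak h\setminus\mathfrak n$. The nilpotent algebra $\mathfrak h/\mathfrak n$ is generated as an ideal by $\xi$, so it has dimension one.

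By induction, $\mathfrak n$ has a parametrization $\beta'$ on a unipotent group $\mathbf U'$. Necessarily $\beta'(\exp\eta)=u_\eta(1)$. By uniqueness of $u_\eta$,
$$g\beta'(\exp\eta)g^{-1}=\beta'(\exp\operatorname{Ad}(g)\eta)\tag{2}$$
whenever $\operatorname{Ad}g$ preserves $\mathfrak n$. So $(x,s)\mapsto\beta'(x)u_\xi(s)$ is a parametrization on $\mathbf U'\rtimes\mathbb G_a$. In particular, every element of $\mathfrak h$ is additive.

*Step 2: eigenvectors.* Ramify so that $\operatorname{Ad}\lambda$ is algebraic. Let $\operatorname{Ad}\lambda(t)\xi=t^k\xi$ with $k\ne0$. Then $\operatorname{ad}\xi$ is nilpotent. The element $\exp(s\operatorname{ad}\xi)$ lies in $\operatorname{Ad}(G)$ for $s$ near $0$, and hence for all $s$, by conjugation with $\lambda$.

By Lemma 4.6, $\xi+z$ is additive for some $z\in\mathfrak z$. So is its conjugate $2^k\xi+z$ under $\lambda(2)$. These two vectors span an abelian subalgebra containing $\xi$. By Step 1, $\xi$ is additive.

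*Step 3: the general case.* Let $\mathfrak n$ be the span of the additive vectors in $\mathfrak h$. It is stable under $\operatorname{Ad}\mu$ whenever $\dot\mu\in\mathfrak h$ and $\operatorname{Ad}\mu$ is algebraic. So it is an ideal of $\mathfrak h$. Let $\beta'$ be its parametrization from Step 1. Choose multiplicative $\lambda_1,\dots,\lambda_r$, with $\operatorname{Ad}\lambda_i$ algebraic, whose derivatives form a basis of $\mathfrak h/\mathfrak n$. This quotient is abelian by Step 2.

The algebraic group $\mathbf M$ generated by $\mathbf N=\exp\operatorname{ad}\mathfrak n$ and the $\operatorname{Ad}\lambda_i$ has Lie algebra $\operatorname{ad}\mathfrak h$. So $\mathbf M/\mathbf N$ is commutative and generated by tori, hence is a torus. The maximal $K$-tori of $\mathbf M$ are conjugate under $\mathbf N(K)=\operatorname{Ad}(\operatorname{im}\beta')$. Conjugating each $\lambda_i$ by an element of $\operatorname{im}\beta'$, we may therefore assume that the $\operatorname{Ad}\lambda_i$ commute.

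Now $[\dot\lambda_i,\dot\lambda_j]$ is central and $\operatorname{ad}\dot\lambda_i$ is semisimple, so this bracket is zero. By Lemma 3.3(b), the $\lambda_i$ commute after ramification. By (2), $(x,t)\mapsto\beta'(x)\prod_i\lambda_i(t_i)$ is the required parametrization. ∎

Let $\mathfrak s=\mathfrak g/\operatorname{rad}\mathfrak g$, and let $\alpha:G\to\operatorname{Aut}(\mathfrak s)(K)$ be the induced action. Its image is open, since all derivations of $\mathfrak s$ are inner.

**Proposition 5.2.** If $\alpha(G)$ is bounded, then $\mathfrak g^+$ is solvable, and every parametrization with Lie algebra $\mathfrak g^+$ has cobounded image.

*Proof.* By Lemma 4.2, one-parameter subgroups of a bounded group have zero derivative. So $\mathfrak g^+\subseteq\operatorname{rad}\mathfrak g$. Let $H$ be the image of the parametrization. By Lemma 4.1, it contains every one-parameter subgroup after ramification.

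We reduce an arbitrary curve $\gamma$ to the constant $1$ by three moves: ramification, left multiplication by convergent curves, and right multiplication by curves in $H$. This suffices by Lemma 3.2.

Suppose $\gamma$ lies in a definable subgroup $L$. Suppose also that $\phi$ maps $L$ onto a commutative definable group whose one-parameter subgroups all lift to $L$ after ramification. Decompose $\phi\gamma$ by Proposition 4.4 and lift each factor. This moves $\gamma$ into $\ker\phi$. We use this observation repeatedly.

Since $\alpha\gamma$ converges, we first move $\gamma$ into $\ker\alpha$. Let $\mathbf R_0$ be the identity component of the Zariski closure of $\operatorname{Ad}(\ker\alpha)$. It is solvable. Let $\mathbf R_1\supseteq\mathbf R_2\supseteq\cdots$ be the descending central series of its unipotent radical $\mathbf R_1$, and put
$$L_j=\ker\alpha\cap\operatorname{Ad}^{-1}(\mathbf R_j(K)).$$
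As $L_0$ has finite index in $\ker\alpha$, we can move $\gamma$ into $L_0$.

The image of $L_j$ in $\mathbf R_j/\mathbf R_{j+1}$ is commutative, and its one-parameter subgroups lift by Lemma 4.6. For $j=0$, this is because a torus has no nontrivial additive ones. For $j\ge1$, lift successively through the images in $\mathbf R_j/\mathbf R_l$, which are central extensions of one another, and finally through $\operatorname{Ad}$. This moves $\gamma$ into $Z=\ker\operatorname{Ad}$.

Finally apply the observation to $Z\to Z/W$, with $W$ as in Lemma 3.3. This moves $\gamma$ into the finite group $W$, where it is constant after ramification. ∎

Write $\mathfrak s=\bigoplus_i\mathfrak s_i$ as a sum of simple ideals, and let $\mathbf S_i=\operatorname{Aut}(\mathfrak s_i)^\circ$. The subgroup $G'=\alpha^{-1}(\prod_i\mathbf S_i(K))$ has finite index. Let $I$ be the set of $i$ for which its image in $\mathbf S_i(K)$ is unbounded. Then $\mathfrak q=\bigoplus_{i\in I}\mathfrak s_i$ is $G$-stable. Let $\pi$ be the action on $\mathfrak q$. The ideal $\mathfrak g^+$ projects to zero in $\mathfrak s_i$ for $i\notin I$.

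We use the following facts from [BT, §6]. Let $\mathbf S$ be $K$-simple and isotropic, and let $\mathbf S(K)^+$ be generated by the unipotent elements of $\mathbf S(K)$. This group is already generated by the $K$-points of the unipotent radicals of any two opposite proper parabolic $K$-subgroups. It acts transitively on the minimal parabolic $K$-subgroups.

**Lemma 5.3.** For $i\in I$, $\mathbf S_i$ is isotropic, $\alpha(G)\supseteq\mathbf S_i(K)^+$, and the image of $\mathfrak g^+$ contains $\mathfrak s_i$.

*Proof.* The image of $G'$ acts irreducibly on $\mathfrak s_i$. So it spans a simple algebra of endomorphisms, whose trace form is nondegenerate. Since the image is unbounded, its traces are unbounded. Hence some $g\in G'$ has an eigenvalue on $\mathfrak s_i$ of absolute value greater than $1$.

Let $C$ be the centre of the centralizer of $g$ in $G'$. Write $C=E\cdot\operatorname{im}\beta$ as in Corollary 4.5. The additive factors of $\beta$ act unipotently. If all its multiplicative factors acted on $\mathfrak s_i$ through finite groups, the eigenvalues of elements of $C$ would be bounded. The powers of $g$ rule this out.

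So there is a multiplicative $\lambda$ such that $\alpha\lambda$ is algebraic with nontrivial $i$-th component. This gives the first and last assertions. Let $\mathbf U^\pm\subseteq\mathbf S_i$ be the unipotent radicals of the opposite parabolics defined by this component. Conjugation by $\alpha\lambda$ moves each element of $\mathbf U^\pm(K)$ arbitrarily close to $1$. So the open subgroup $\alpha(G)$ contains both groups. ∎

Say that $G$ has *solvable type* if $\mathfrak g^+$ is solvable. By Proposition 5.2 and Lemma 5.3, this is equivalent to boundedness of $\alpha(G)$.

**Proposition 5.4.** The group $\ker\pi$ is the greatest definable normal subgroup of solvable type.

*Proof.* The additive and multiplicative vectors of $\ker\pi$ vanish in every $\mathfrak s_i$, so it has solvable type.

Let $L\lhd G$ have solvable type, and let $\mathfrak l=\operatorname{Lie}L$. The image of $\mathfrak l$ in $\mathfrak s$ is an ideal, isomorphic to $\mathfrak l/\operatorname{rad}\mathfrak l$. Suppose it contains $\mathfrak s_i$ with $i\in I$. Then $\alpha(L)$ contains a neighbourhood of $1$ in $\mathbf S_i(K)$. It is normalized by $\alpha\lambda$, so it contains $\mathbf U^+(K)$. Thus $L$ acts unboundedly on $\mathfrak l/\operatorname{rad}\mathfrak l$, a contradiction.

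So $\pi(L)$ is finite. It is normalized by a Zariski dense subgroup of the connected group $\operatorname{Aut}(\mathfrak q)^\circ$. It therefore centralizes that group, and is trivial. ∎

Fix a minimal parabolic $K$-subgroup $\mathbf P$ of $\operatorname{Aut}(\mathfrak q)^\circ$, with Lie algebra $\mathfrak p\subseteq\mathfrak q$. Let $\mathbf X$ be the projective variety of conjugates of $\mathfrak p$. Its $K$-points are the minimal parabolic $K$-subalgebras. By Lemma 5.3, $G$ acts transitively on $\mathbf X(K)$. Let $P\le G$ be the stabilizer of $\mathfrak p$.

**Theorem 5.5.** $P$ has solvable type, and $r(P)=r(G)$. Every parametrization of dimension $r(G)$ has cobounded image in $G$.

*Proof.* The quotient of $\mathbf P$ by its radical is anisotropic, so it receives no nontrivial homomorphism from $\mathbb G_a$ or $\mathbb G_m$. Hence $(\operatorname{Lie}P)^+$ has image in $\mathfrak s$ contained in $\operatorname{rad}\mathfrak p$. It is therefore solvable.

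Every curve in $\mathbf X(K)$ converges, by Lemma 2.1(c) and projectivity. The orbit map $G\to\mathbf X(K)$ is a surjective submersion. So $P$ is cobounded, by Lemma 3.2.

Let $\beta$ be any parametrization. After ramification, $\pi(\operatorname{im}\beta)$ is solvable and generated by algebraic one-parameter subgroups. Its Zariski closure is thus connected and split solvable, and fixes a point of $\mathbf X(K)$ [B, 15.2]. So a conjugate of a ramification of $\beta$ maps into $P$.

This gives $r(G)=r(P)=\dim(\operatorname{Lie}P)^+$. If $\beta$ has this dimension, Proposition 5.2 applies in $P$. Finally, coboundedness is transitive and invariant under conjugation, by Lemma 3.2. ∎

## 6. Uniformity and quotients

A parametrization is *controlled* if its graph, its dimension and the weights of $\mathbb G_m^r$ on $\operatorname{Lie}\mathbf U$ are controlled. The structure constants of $\operatorname{Lie}\mathbf U$ are parameters.

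**Proposition 6.1.** There is a controlled parametrization of dimension $r(G)$.

*Proof.* Every $u_\xi$ is controlled. Indeed, by uniqueness it lies in the centre of the controlled group $\{g:\operatorname{Ad}(g)\xi=\xi\}$, so Corollary 4.5 applies.

Take any parametrization $\beta$ of dimension $r(G)$. Write its Lie algebra as $\mathfrak n\oplus\mathfrak t$, corresponding to $\mathbf U$ and the torus. The restriction of $\beta$ to $\mathbf U(K)$ is controlled, since in suitable coordinates it is a product of at most $\dim G$ maps $u_\xi$.

Let $L$ be the controlled group of elements whose adjoint action preserves $\mathfrak n$ and fixes $\mathfrak t$ pointwise. By Lemma 3.3(b), after ramification the torus maps into the centre of $L$. Let $\tau$ be the multiplicative part of the controlled parametrization of this centre from Corollary 4.5. Then $\operatorname{im}d\tau\supseteq\mathfrak t$. Also $\operatorname{im}d\tau\cap\mathfrak n=0$, by Lemma 4.1.

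Let $\tau_i$ be a coordinate of $\tau$. For a controlled $n$, $\operatorname{Ad}\tau_i(t^n)$ is a Laurent series for small $t$. Some further ramification is an algebraic cocharacter, so this series is itself a cocharacter. Small elements generate $K^\times$, so the equality holds for all $t$. Its weights are controlled, by the bound on pole orders applied to it and to its inverse.

By (2), $(x,t)\mapsto\beta(x)\tau(t^n)$ is a controlled parametrization of dimension at least $r(G)$. ∎

**Lemma 6.2.** Let $X\subseteq K^N$ be definable.

(a) For a free definable action of $K$ on $X$, there is a controlled $\nu:X\to K$ with $\nu(s\cdot x)=s+\nu(x)$.

(b) For a definable action of $(K^\times)^r$ with finite stabilizers, there are a controlled $n\ge1$ and a controlled $\nu:X\to(K^\times)^r$ with $\nu(s\cdot x)=s^n\nu(x)$.

*Proof.* Fix $x$ and a coordinate $j$. Consider the polynomials $P(s,y)$ that vanish at $(s,(s\cdot x)_j)$ for a large set of $s$. They form a principal ideal: a generator is the product of those irreducible factors of a polynomial from (D2) that vanish on a full-dimensional part of the graph. So this generator $P_{x,j}$ has controlled degree and, up to a scalar, depends on $x$ in a controlled way.

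(a) Up to a scalar, $P_{s_0\cdot x,j}(s,y)=P_{x,j}(s+s_0,y)$. Since the action is free, some $P_{x,j}$ involves $s$. Take the least $(j,l)$ for which the coefficient of $y^l$ is a nonconstant polynomial in $s$. Let $\nu(x)$ be minus the mean of its roots.

(b) Up to a scalar, $P_{s_0\cdot x,j}(s,y)=P_{x,j}(s_0s,y)$. Partition $X$ into a controlled number of invariant pieces according to the supports of these polynomials. If $s^cy^l$ and $s^{c'}y^{l'}$ both occur in $P_{x,j}$, the ratio of their coefficients is multiplied by $s_0^{c-c'}$ when $x$ is replaced by $s_0\cdot x$.

On each piece, the differences $c-c'$ span $\mathbb Q^r$. Otherwise a nontrivial cocharacter $\chi$ would preserve all $P_{x,j}$ up to scalars. For suitable $s$, the points $(s\chi(z))\cdot x$ with $z$ near $1$ would then take finitely many values, contradicting finiteness of stabilizers. So suitable Laurent monomials in the ratios define $\nu$, with one controlled $n$ for all pieces. ∎

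Say that $G/H$ is *controlled* if some controlled map $G\to K^m$ has the left cosets of $H$ as its fibres.

In (a), the orbit space is identified with $\nu^{-1}(0)$. Iterate this along a central series of $\mathbf U$ with one-dimensional steps. It follows that $G/U$ is controlled when $U=\beta(\mathbf U(K))$ for a controlled parametrization $\beta$.

**Proposition 6.3.** If $G$ has solvable type, it has a controlled normal split component $H$ with $G/H$ controlled.

*Proof.* Take $\beta$ from Proposition 6.1. Its Lie algebra is $\mathfrak g^+$. By Lemma 4.1, $U=\beta(\mathbf U(K))$ is the union of all additive one-parameter subgroups, so it is normal.

Work in the controlled group $\bar G=G/U$. Let $\tau:(K^\times)^r\to\bar G$ be induced by $\beta$, and let $T$ be its image. The Lie algebra $\mathfrak t$ of $T$ is $\operatorname{Ad}(\bar G)$-stable. It is central, by the last assertion of Proposition 5.1. Take $G_0,Z,W$ from Lemma 3.3 for $\bar G$. After a controlled ramification, $T$ is a central subgroup of $G_0$, and so $T\subseteq Z$.

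Lemma 6.2 gives $\nu:G_0\to(K^\times)^r$ with $\nu(g\tau(t))=\nu(g)t^n$. Put
$$\psi(g)=g^n\,\tau(\nu(g))^{-1},\qquad N=\{z\in Z:z^n\in TW\}.$$
The map $\psi$ is constant on cosets of $T$. Since $Z/W$ is central in $G_0/W$, the set $N$ is a normal subgroup of $G_0$. It contains $T$ and has Lie algebra $\mathfrak t$. So $\psi(gN)$ is finite, of controlled size.

We claim that the fibres of
$$g\longmapsto\bigl(\operatorname{Ad}g,\ \text{code of }\psi(gN)\bigr)$$
on $G_0$ are the cosets of $N$. The map is constant on these cosets. Conversely, suppose $g$ and $g'$ have the same image. Then $\psi(g)=\psi(g'x)$ for some $x\in N$, and $g'x=gz$ with $z\in Z$. Since $(gz)^n\equiv g^nz^n$ modulo $W$, we get $z^n\in TW$. So $z\in N$, which proves the claim.

Choose representatives $g_i$ for the controlled number of cosets of $G_0$. They show that $\bar G/N$ is controlled. The normal subgroup $N'=\bigcap_i g_iNg_i^{-1}$ has Lie algebra $\mathfrak t$. The injection $gN'\mapsto(gg_iN)_i$ shows that $\bar G/N'$ is controlled.

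Let $H$ be the preimage of $N'$ in $G$. The image of $\beta$ in $G/H$ is finite, so $H$ contains the image of a ramification of $\beta$. It is therefore a split component. ∎

By Theorem 5.5, such an $H$ is cobounded. Conversely, Lemma 4.2 shows that a split-by-bounded group has solvable type. So *solvable type and split-by-bounded are equivalent*, and $D(G)=\ker\pi$.

**Proposition 6.4.** Every $G$ has a controlled split component $H$ with $G/H$ controlled.

*Proof.* The map $\pi$ and the group $P$ are controlled, because they are defined from $\operatorname{Ad}$ and finitely many linear subspaces. Let $H\lhd P$ be given by Proposition 6.3. It suffices to find a controlled section $\sigma$ of $G\to\mathbf X(K)$. Then $gH$ is coded by $g\mathfrak p$ together with $\sigma(g\mathfrak p)^{-1}gH\in P/H$.

Take a controlled parametrization $\beta$ of $H$ of full dimension, with Lie algebra $\mathfrak n\oplus\mathfrak t$. Let $\mathfrak u\subseteq\mathfrak p$ be the Lie algebra of the unipotent radical of $\mathbf P$. For $\xi\in\mathfrak u$, Lemma 5.3 gives $\exp(K\operatorname{ad}\xi)\subseteq\pi(P)$. By Lemma 4.2, $\xi$ lies in the image of $\mathfrak n\oplus\mathfrak t$. Triangularize the action of this solvable algebra on $\mathfrak q$. Since $\xi$ and $\mathfrak n$ act nilpotently and $\mathfrak t$ acts semisimply, $\xi$ lies in the image of $\mathfrak n$.

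Choose a linear lift $j:\mathfrak u\to\mathfrak n$, and $g_1\in G$ with $g_1\mathfrak p$ opposite to $\mathfrak p$. The group $\exp\operatorname{ad}\mathfrak u$ acts simply transitively on the $K$-points of the open Bruhat cell. So the elements $\beta(\exp j\xi)g_1$ give a controlled section over that cell. By Zariski density, $\dim\mathbf X+1$ translates of the cell by elements of $G$ cover $\mathbf X$. This gives $\sigma$. ∎

**Proof of Theorem 1.** Proposition 6.4 gives $H$ and $\rho$. Proposition 6.1, applied to $H$, gives $\beta$, whose image is cobounded by Theorem 5.5. Lemma 5.3 and Proposition 5.4 give $\pi$ and $D(G)$. It remains to remove $b$ where claimed.

For fixed formulas and weights, being a parametrization is a first-order condition. So Proposition 6.1 shows that, in any family, $r(G_a)$ is definable from $a$, uniformly in $K$. Hence being a split component is uniformly first order in any family of subgroups. By Proposition 6.3, $G$ has solvable type exactly when some member of a fixed family is a normal split component. So solvable type is uniformly first order too.

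Now $D(G)$ belongs to a fixed family of subsets of $G$. It is the union of those members that are normal subgroups of solvable type. This defines it without $b$.

Finally, let $G$ have solvable type, and let $(\rho_b)$ be the family of maps from Proposition 6.3. Call $b$ *good* if the fibres of $\rho_b$ are the cosets of a normal split component $H_b$. This condition is first order. Fix a good $b_0$ and put $Q=G/H_{b_0}$.

All good $H_b$ have Lie algebra $\mathfrak g^+$. So their images in $Q$ are finite normal subgroups, of order at most a controlled $k$. These images lie in
$$\{z\in\ker\operatorname{Ad}_Q:z^{k!}=1\}.$$
This set is discrete, because $(zx)^{k!}=x^{k!}$ for $z$ in it and $x$ near $1$. So it is finite, of controlled size.

The group $H$ generated by all good $H_b$ is therefore a product of a controlled number of them. This defines $H$ without $b$. It is a normal split component. Since $H/H_{b_0}$ has controlled finite order, $G/H$ is controlled. Use this $H$ when $G=D(G)$. ∎

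## 7. Proof of Theorem 2

**Part 1.** We show that a group in $M$ is definably amenable exactly when it satisfies the formula expressing solvable type for its family. Part 1 then follows by transferring Proposition 5.4, one family of normal subgroups at a time.

We first bound an index. Let $K\in\mathcal P$, and let $\beta:\mathbf B(K)\to H$ be a parametrization with $\dim\mathbf B=\dim H$. Apply Lemma 6.2(b) to the right action of $(K^\times)^r$ on $H/\beta(\mathbf U(K))$. This set has dimension $r$, so by equivariance the fibres of $\nu$ are finite, of size at most a controlled $k$. Hence
$$[H:\operatorname{im}\beta]\le k\,|K^\times/K^{\times n}|^r<\infty.\tag{3}$$

So a group of solvable type over $K$ is an extension of a compact group by a closed virtually solvable subgroup. It is amenable as a locally compact group. It therefore has an invariant finitely additive probability measure on its Borel sets, which include the definable sets. The field $M$ embeds elementarily in an ultraproduct of members of $\mathcal P$. Taking the ultralimit of these measures proves one direction.

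For the converse, suppose a group $G$ over $K$ does not have solvable type. By Lemma 5.3 and the Jacobson–Morozov theorem, $\pi(G)$ contains the image of $\mathrm{SL}_2(K)$ under a nontrivial algebraic representation. In bounded dimension there are finitely many such representations up to conjugacy. So this assertion transfers to $M$.

Working in $M$, choose an $\mathrm{SL}_2$-equivariant surjection $f$ from $\mathfrak q$ onto the binary forms of some degree $d\ge1$. Choose a basis $(e_j)$ of $\mathfrak q$. Send $g\in G$ to the first nonzero $f(\pi(g)e_j)$. An invariant measure on $G$ would push forward to an $\mathrm{SL}_2(M)$-invariant measure on the nonzero forms.

Let $Y$ be the set of forms with a root $z$ in the algebraic closure satisfying $|z|\le1$. It is definable, by Newton polygons. Together, $Y$ and its image under $z\mapsto-1/z$ cover all nonzero forms. So $Y$ has measure at least $1/2$. Now translate $Y$ by $2d+1$ elements of $M$ at pairwise distance greater than $1$. Each form lies in at most $d$ of these translates. Thus $(2d+1)/2\le d$, a contradiction.

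**Part 2.** Fix $K\in\mathcal P$. There are finitely many semisimple $K$-Lie algebras of each dimension [PR, §6.4]. For isotropic $K$-simple $\mathbf S$, the group $\mathbf S(K)^+$ has finite index in $\mathbf S(K)$ [BT, §6]. So the index of $\pi(G)$ in $\operatorname{Aut}(\mathfrak q)(K)$ is bounded in terms of $K$ and the family.

Choose $b$ in $M\equiv K$ satisfying this bound, the bound (3), and the first-order conclusions of Theorem 1. These include $\dim\mathbf B=\dim H=r(G)$, with $r(G)$ given by its uniform formula. Passing to an elementary extension, assume that $M$ is an ultrapower of $K$.

By Theorem 5.5, $G/H$ is an ultraproduct of compact spaces with uniformly definable topologies. So every definable downward directed family of nonempty closed sets has nonempty intersection. That is, $G/H$ is definably compact.

Suppose $H$ is normal. Using a basis of $K/\mathbb Q_p$, view $G/H$ as a group definable in the corresponding ultrapower of $\mathbb Q_p$. Johnson [J] proved that there fsg is equivalent to definable compactness and is definable in families. So $G/H$ has fsg in that structure. Restricting a witnessing type shows that it has fsg in $M$.

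It remains to show that $H$ has dfg. This property passes to homomorphic images and to overgroups of finite index. By (3), it is enough to treat $\mathbf B(M)$.

By Lemma 2.1(a), the global type $q_\infty$ of an infinitely large element that is an $n$-th power for all $n$ is complete and definable. It is invariant under additive translations. Its multiplicative translates are definable over $M$, because $M$ contains representatives of all power cosets.

Realize $q_\infty$ successively, each time over the earlier realizations. Do this first in the torus coordinates, and then in coordinates along a central series of $\mathbf U$, from the top down. Left translation by $\mathbf U$ adds to each unipotent coordinate a function of earlier coordinates, so it fixes the resulting type. Translation by the torus only multiplies the torus coordinates by constants. So all left translates are definable over $M$. ∎

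## 8. Proof of Theorem 3

**Part 1.** Let $K=\mathbb Q_p$ with $p\equiv3\pmod4$. There are two square classes $e$ of odd valuation, namely $\pm pK^{\times2}$. Let $\chi_e$ be the nontrivial quadratic character that is trivial on $e$. Then $\chi_e(-1)=-1$. So the action
$$c\cdot(x,\epsilon)=(c^2x,\chi_e(c)\epsilon)$$
of $K^\times$ on $e\times\{\pm1\}$ is simply transitive. Adding a zero makes this set a one-dimensional vector space. Zero and the points with $|x|\le1$ form a lattice $\Lambda_e\cong\mathbb Z_p$. Put
$$\Lambda=\bigoplus_e\Lambda_e,\qquad G=\Lambda\rtimes K^\times,$$
where $c$ acts on $\Lambda_e$ by the scalar $\chi_e(c)$.

Code an element of $\Lambda$ by the unordered set of its nonzero components, a subset of $K^2$ of size at most two. Then $G$ is defined without parameters, uniformly in $p$. It is solvable, hence definably amenable.

The subgroup $K^{\times2}$ is central, has dfg, and has compact quotient. By [PYZ, Theorem C], the kernel $H$ of any dfg–fsg decomposition $\rho$ of $G$ is commensurable with it. The element $-1\in K^\times$ is not in $H$, since otherwise the normal subgroup $H$ would contain $[-1,\Lambda]=\Lambda$. So $f=\rho|_{K^\times}$ has finite image and satisfies $f(-x)\ne f(x)$ for all $x$.

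Suppose one parameter-free formula defines such an $f$ for infinitely many of these primes. The size of its image is bounded, by (D1). By the Ax–Kochen–Ershov principle, the formula defines a function with the same two properties on $\mathbb F((t))^\times$, for a pseudofinite field $\mathbb F$ of characteristic zero.

The finite image is preserved by the automorphism $t\mapsto2t$. So it consists of tuples of constants. The automorphism $t\mapsto-t$ then gives $f(-t)=f(t)$, a contradiction.

**Part 2.** The squares form a normal dfg component of $K^\times$. For a finite extension $K/\mathbb Q_2$, their index is $2^{[K:\mathbb Q_2]+2}$. By (D1), finite sets of unbounded size cannot be uniformly definable. ∎
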